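\documentclass{amsart}
\usepackage{amsmath, amssymb, amsthm}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}
\newtheorem{exam}[prop]{Example}
\newtheorem{rema}[prop]{Remark}
\numberwithin{equation}{section}

\newcommand{\Div}{\mathrm{Div}}
\newcommand{\Cr}{\mathrm{Cr}}
\newcommand{\D}{\Delta}
\newcommand{\s}{\sigma}
\newcommand{\inv}{^{-1}}
\newcommand{\dive}{\preccurlyeq}
\let\le=\leqslant
\let\ge=\geqslant

\begin{document}

\title[The divisors of an arbitrary positive braid]{Enumerating the divisors of an arbitrary positive braid in the Dehornoy ordering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{braid group; Dehornoy ordering; Garside structure; curve diagram; enumeration}
\subjclass{20F36, 20F60, 05A15}

\begin{abstract}
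Dehornoy described the increasing enumeration of the divisors of $\D_3^d$ by a recursion shaped like Pascal's triangle. We give a recursion of the same kind for the left divisors of every positive braid, on any number of strands. For an $n$-strand braid of degree at most $d$, its size is at most $C_n d^{50n}$, and an exponent linear in $n$ is necessary. For fixed $n$, the recursion can be computed in polynomial time. So can the number of divisors of a positive braid, its heights and complexity, and the divisor in any prescribed position.
\end{abstract}

\maketitle

This paper studies how the linear ordering of braids runs through the intervals of Garside's lattice. For a positive braid $z$, the Dehornoy ordering \cite{De1} turns the set $\Div(z)$ of left divisors of $z$ into a finite chain, whose length may be exponential in that of $z$. We show that, for a fixed number of strands, this chain always has a description of polynomial size.

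The chains $(\Div(z),<)$ were introduced by Dehornoy in \cite{De2}. He attached to them heights $h_r(z)$ and a complexity $c(z)$, and computed these numbers when $z$ is a power of the fundamental braid $\D_n$. His main result describes the whole chain for $z=\D_3^d$. Its increasing enumeration is built from the sequence $(1)$ by translating and concatenating sequences already built, with $O(d^2)$ terms in all. We call such a description a \emph{recursion}. He asked for a similar description for $\D_n^d$.

Several normal forms make it easy to compare two given braids: see Burckel \cite{Bur}, Dehornoy \cite{De4}, Fromentin \cite{Fro} and Ito \cite{Ito}. They do not tell which normal words represent divisors of a given $z$. Exact counts are known for the divisors of $\D_n^d$ \cite{De3}, and for the positive braids of a given length, which Gebhardt and Gonz\'alez-Meneses \cite{GeG} also locate in a lexicographic order. For general $z$, we know of no earlier polynomial-time method even for computing the cardinality of $\Div(z)$.

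We remove both restrictions in Dehornoy's result. Let $z$ be \emph{any} positive $n$-braid of degree at most $d$, that is, any divisor of $\D_n^d$, with $d\ge1$. We prove the following.

\smallskip
$(i)$ The increasing enumeration of $\Div(z)$ is produced by an explicit recursion of size at most $C_nd^{50n}$, where $C_n$ depends only on $n$ (Proposition~\ref{P:Main}).

$(ii)$ For fixed $n$, such a recursion can be computed in polynomial time. So can the cardinality of $\Div(z)$, the numbers $h_r(z)$ and $c(z)$, the position of a given divisor, and the divisor in a given position (Proposition~\ref{P:Algo} and Corollary~\ref{C:Algo}).

$(iii)$ The exponent is optimal up to a constant factor: for $n\ge3$, every recursion for $z=\D_n^d$ has size at least $c_nd^{\lfloor n/3\rfloor}$, with $c_n>0$ (Proposition~\ref{P:Lower}).
\smallskip

The case $z=\D_n^d$ of $(i)$ is the easy one, because dividing $\D_n^d$ can be tested with finitely many counters. In general, $\Div(z)$ is the intersection of $\Div(\D_n^d)$ with a translate of that set, and one must also keep track of the relative position of the two. The main point of the paper is that only polynomially many relative positions occur.

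We use two results about curve diagrams. One is the description of the ordering by Fenn, Greene, Rolfsen, Rourke and Wiest \cite{FGRRW}, and the other is Wiest's description of the Garside infimum and supremum \cite{Wie}. In particular, unlike \cite{De2}, we take the existence of the ordering for granted. Cutting a system of arcs along a path is a classical operation \cite{Hat, Mos}, and the code we derive from it is a relative of the normal forms of \cite{FGRRW, Bre, Jug}. Our bound on relative positions is in the spirit of the polynomial bound of Behrstock and Minsky \cite{BeM} for hulls in mapping class groups, but its proof is direct.

Section~\ref{S:Back} fixes the notation and states the results we use. In Section~\ref{S:Code}, we encode braids by words so that the ordering becomes lexicographic. Section~\ref{S:Arcs} contains the counting argument for two systems of arcs. In Section~\ref{S:Main}, we combine the two and prove $(i)$--$(iii)$.

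\section{Background and notation}\label{S:Back}

Throughout, $n\ge2$ and $d\ge1$. The constants in $O(\cdot)$ depend only on $n$.

\subsection{Divisors and recursions}

For $x,y$ in $B_n$, we write $x\dive y$ if $x\inv y$ lies in $B_n^+$. We write $x<y$ if $x\inv y$ has an expression in which the generator of highest index occurs, and occurs only positively. This is a left-invariant linear ordering \cite{De1}, decidable in quadratic time for fixed $n$ \cite{FGRRW, De4}. For $p\le0\le q$, put
$$I(p,q)=\{x\in B_n \,;\, \D_n^p\dive x\dive\D_n^q\}.$$
Thus $I(0,d)=\Div(\D_n^d)$. This set is closed under left and right divisors, so
\begin{equation}\label{E:Inter}
\Div(z)=I(0,d)\cap z\,I(-d,0)\qquad\text{for $z$ in $I(0,d)$.}
\end{equation}

The \emph{$B_r$-classes} of $\Div(z)$ are the nonempty sets $xB_r\cap\Div(z)$. We recall the following from \cite[Sections 2 and 3]{De2}. Each class is an interval of the chain $(\Div(z),<)$. Its least element left divides all its elements, and these left divide its greatest element. The number of $B_r$-classes is the height $h_r(z)$. If $\s_m$ is the highest generator in $z$, the complexity $c(z)$ equals $h_m(z)-1$.

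For sequences of braids, $S+S'$ denotes concatenation, and $gS$ is obtained by multiplying every entry of $S$ by $g$ on the left.

\begin{defi}
A \emph{recursion} is a list $S_0,\dots,S_\ell$ of nonempty sequences of braids, with $S_0=(1)$, together with one rule
$$S_k=g_1S_{k_1}+\dots+g_sS_{k_s},\qquad k_1,\dots,k_s<k,$$
for each $k\ge1$. It \emph{produces} $S_\ell$. Its \emph{size} is the total number of terms in its rules.
\end{defi}

\subsection{Curve diagrams}

Let $D_m$ be a disc with punctures $P_1,\dots,P_m$ placed from left to right on its horizontal diameter. The base point $*$ is the right end of that diameter. The group $B_m$ acts on the left as the mapping class group, $\s_i$ being a clockwise half-twist. The \emph{diagram} $X_x$ of a braid $x$ is the image under $x$ of the segment from $*$ to $P_1$. Braids correspond bijectively to isotopy classes of simple paths that start at $*$, visit all punctures, and end at one of them.

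Let $E_i$ be the vertical arc going up from $P_i$ to the boundary, and let $E$ be the union of these arcs. A braid is also determined by its effect on the $E_i$, up to isotopies in which their ends slide in $\partial D_m\setminus\{*\}$. Cutting along $E$ gives a polygon $Q_m$. The arc $E_i$ gives two \emph{sides} of $Q_m$, its left side $i^+$ and its right side $i^-$, which meet at the \emph{corner} $P_i$. We call $i$ the \emph{index} of the symbols $i^+,i^-,P_i$.

Two transverse systems of arcs are \emph{tight} if they form no bigon. Here a bigon has no puncture inside, but a vertex may be a puncture or $*$. So a diagram is tight with $E$ when none of its arcs in $Q_m$ joins a side $i^\pm$ to itself or to $P_i$. We use two standard facts, see \cite[Section 2]{FGRRW}. A diagram has a position tight with $E$, unique up to isotopy preserving $E$. Given two tight systems, a diagram can be made tight with both.

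\begin{defi}
Let $X_x$ be tight with $E$. The \emph{head} of $x$ is the side or corner of $Q_m$ that $X_x$ reaches first. The \emph{word} $W(x)$ begins with $*$ and ends with the puncture where $X_x$ ends. In between, it has one letter for every other point of $X_x\cap E$, punctures included. For a point of $E_i$, this letter is $i^+$ if the part of $E_i$ above the point lies on the left of $X_x$, and $i^-$ otherwise.
\end{defi}

At a point other than a puncture, the letter is the side through which $X_x$ leaves $Q_m$. We regard $i^+$ and $i^-$ as inverse letters. By tightness, $W(x)$ is freely reduced. We order the heads by
$$m^-<P_m<m^+<\dots<1^-<P_1<1^+.$$

\begin{lemm}\label{L:Head}
If the head of $x$ is smaller than that of $y$, then $x<y$.
\end{lemm}

\begin{proof}
With our conventions, the theorem of \cite[Sections 3 and 4]{FGRRW} says that $x<y$ holds exactly when, in tight position, $X_y$ first branches off to the left of $X_x$. Make $X_x$, $X_y$ and $E$ pairwise tight. The first arcs of the two diagrams in $Q_m$ do not cross, and the list above runs from right to left as seen from $*$.
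\end{proof}

\subsection{Winding labels}

Draw $X_x$ smoothly, with as few vertical tangencies as possible. Label each piece between vertical tangencies by the signed number of clockwise half-turns made by the tangent since $*$. Wiest's theorem \cite{Wie}, see also \cite{ItW}, states that the least and greatest labels found after the first puncture are
$$\inf(x)=\max\{p\,;\,\D_n^p\dive x\}\quad\text{and}\quad \sup(x)=\min\{q\,;\,x\dive\D_n^q\}.$$

Between consecutive symbols $b,b'$ of $W(x)$, the label moves monotonically by an amount $\lambda(b,b')$ that depends only on these symbols. Explicitly, count $*$ as $(n+1)^-$, let $b=i^\varepsilon$, and let $j$ be the index of $b'$. Then $\lambda(b,b')$ is given by
$$\begin{array}{c|ccc}
 & b'=j^\varepsilon & b'=P_j & b'=j^{-\varepsilon}\\ \hline
\varepsilon(j-i)>0 & 0&0&-\varepsilon\\
\varepsilon(j-i)\le0 & 2\varepsilon&\varepsilon&\varepsilon
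\end{array}$$
The \emph{labels} of a word are the partial sums of $\lambda$ along it, starting with $0$.

\begin{lemm}\label{L:Labels}
For $p\le0\le q$, a braid $x$ of $B_n$ lies in $I(p,q)$ if and only if all labels of $W(x)$ lie in $[p,q]$.
\end{lemm}

\begin{proof}
Write $x=u\inv v$, with $u,v$ positive and without common left divisor. Then $x\in I(p,q)$ means that $u$ and $v$ have degrees at most $-p$ and $q$. This condition is the same in $B_n$ and in $B_{n+1}$. Apply Wiest's theorem in $B_{n+1}$, where the part of the diagram after the first puncture is the whole diagram of $x$ in $D_n$.
\end{proof}

\section{A lexicographic code for braids}\label{S:Code}

We encode a braid by following its diagram and cutting the disc as we go. We then show that, to decide membership in $I(p,q)$, little has to be remembered about the beginning of the code.

\subsection{Removing the head}

Let $m\ge2$, and let $a$ be a side or corner of $Q_m$, of index $i$. We attach to it an integer $m'$, a braid $t_a$, an injection $\pi_a$ of $\{1,\dots,m'\}$ into $\{1,\dots,m\}$, and a set of \emph{left} indices. The other indices up to $m'$ are called \emph{right}.
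$$\begin{array}{c|c|c|c|c}
a & m' & t_a & \pi_a(1),\dots,\pi_a(m') & \text{left}\\ \hline
i^+ & m & \s_i\s_{i+1}\cdots\s_{m-1} & 1,\dots,i-1,i+1,\dots,m,i & j<i\\
i^- & m & \s_{i-1}\inv\cdots\s_1\inv & i,1,\dots,i-1,i+1,\dots,m & j\le i\\
P_i & m-1 & \s_i\s_{i+1}\cdots\s_{m-1} & 1,\dots,i-1,i+1,\dots,m & j<i
\end{array}$$
We also define a subset $V_a$ of $B_{m'}$:
\begin{itemize}
\item $V_{i^+}$ consists of the braids whose head is $m^+$ or has index in $[i,m-1]$;
\item $V_{i^-}$ consists of the braids whose head is $1^-$ or has index in $[2,i]$;
\item $V_{P_i}$ is all of $B_{m-1}$.
\end{itemize}
Finally, $\Phi_a$ is the following operation on words. Replace each index $j$ by $\pi_a(j)$. Insert $i^+$ wherever a left index was followed by a right one, and $i^-$ wherever a right index was followed by a left one. After $*$, insert $a$ if $a$ is a side. If $a=P_i$, insert after $*$ the letter $i^-$ or $i^+$, according as the next index was left or right.

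\begin{lemm}\label{L:Step}
The braids of $B_m$ with head $a$ are exactly the braids $t_av$ with $v$ in $V_a$. For such $v$, we have $W(t_av)=\Phi_a(W(v))$.
\end{lemm}

\begin{proof}
Let $\beta_a$ be an arc in $Q_m$ from $*$ to $a$, prolonged slightly across $E_i$ if $a$ is a side. Let $o$ be its point on $E_i$. Cutting along $\beta_a$ gives a disc $D'$ with $m'$ punctures, based at the tip of $\beta_a$. The part $\kappa$ of $E_i$ above $o$ has both ends on $\partial D'$. The other pieces of $E$ join the punctures to $\partial D'$, in the order given by $\pi_a$. So there is an orientation-preserving homeomorphism $\varphi_a\colon D_{m'}\to D'$ that preserves base points and maps $E_j$ onto the piece starting at $P_{\pi_a(j)}$. The arc $\kappa$ separates the left indices from the right ones.

If $a$ is a side, retracting $\beta_a$ turns the lower part of $E_i$ into an arc that passes under the other punctures, to the far right for $a=i^+$ and to the far left for $a=i^-$. The resulting system is $t_a(E)$. If $a=P_i$, then $t_a$ maps the segment $[*,P_m]$ to $\beta_a$, and $E_j$ to $E_{\pi_a(j)}$ for $j<m$. In every case, for $v$ in $B_{m'}$,
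\begin{equation}\label{E:Cut}
\text{$\beta_a$ followed by $\varphi_a(X_v)$ is a diagram of $t_av$.}
\end{equation}

Suppose $a$ is a side. Consider the sides and corners accessible from the tip in $Q_m\setminus\beta_a$, except $P_i$ and the side from which the tip emerges. They correspond under $\varphi_a$ to the heads allowed in $V_a$. Of the side $a$, only the part below $o$ is accessible.

Let $x$ have head $a$. Its tight diagram may be assumed to begin with $\beta_a$, so $x=t_av$ as in \eqref{E:Cut}. We claim that $X_v$ is tight. An arc violating this would have both ends on the same side of $\kappa$. If it missed $\kappa$, it would violate the tightness of $X_x$. If it met $\kappa$, its part between two consecutive crossings with $\kappa$ would do so. This proves the claim, and the previous paragraph gives $v\in V_a$.

Conversely, let $v\in V_a$. Draw $X_v$ tight, in such a way that each of its arcs in $Q_{m'}$ crosses $\varphi_a\inv(\kappa)$ at most once, and the first does not cross it. We claim that the diagram \eqref{E:Cut} is tight. A violating arc cuts off a half-disc along a segment of $E$. By the choice of the drawing, $a$ must be a side and this segment must contain $o$. If the half-disc is on the side from which $\beta_a$ arrives, the arc meets $\beta_a$, which is impossible. If it is on the other side, the continuation of $\beta_a$ is trapped in the closed half-disc, and returns to that side or to $P_i$. This contradicts $v\in V_a$.

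Thus $t_av$ has head $a$. Its word consists of the renumbered symbols of $W(v)$, the letter at $o$, and the crossings with $\kappa$. This is $\Phi_a(W(v))$.
\end{proof}

\begin{defi}
The \emph{code} of the braid of $B_1$ is empty. For $m\ge2$, the code of a braid $x$ of $B_m$ is its head $a$, followed by the code of $t_a\inv x$ in $B_{m'}$.
\end{defi}

Codes are finite, since $\Phi_a$ increases the length of $W(v)$. Each symbol of a code is understood to carry its value of $m$. A \emph{prefix} is an initial segment $\nu=a_1\dots a_k$ of the code of some braid of $B_n$. We put
$$t_\nu=t_{a_1}\cdots t_{a_k},\qquad \Phi_\nu=\Phi_{a_1}\circ\dots\circ\Phi_{a_k},\qquad V_\nu=V_{a_k}.$$
The \emph{level} of $\nu$ is the integer $m'$ attached to $a_k$. The empty prefix has level $n$, and $V_\emptyset=B_n$. Complete codes are the prefixes of level $1$. Lemmas~\ref{L:Head} and~\ref{L:Step} and left-invariance give, by induction:

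\begin{prop}\label{P:Code}
The ordering of $B_n$ is the lexicographic ordering of codes. The braids whose code begins with $\nu$ are the $t_\nu v$ with $v$ in $V_\nu$. The code of $t_\nu v$ is then $\nu$ followed by the code of $v$, and $W(t_\nu v)=\Phi_\nu(W(v))$.
\end{prop}

\begin{exam}
The seven $B_2$-classes of $\Div(\D_3^2)$ correspond, in increasing order, to the prefixes
$$P_3,\quad P_2,\quad 2^+P_2,\quad P_1,\quad 1^+P_2,\quad 1^+P_1,\quad 1^+1^+P_1.$$
For $\nu=2^+P_2$, we have $t_\nu=\s_2^2$. The trivial braid of $B_2$ has word $*\,2^-P_1$. Applying $\Phi_\nu$ gives $W(\s_2^2)=*\,2^+3^+2^-3^-2^-P_1$, with labels $0,1,1,2,0,0,0$.
\end{exam}

\subsection{Tables}

The \emph{profile} of a nonempty word consists of its first and last symbols, and of its final, least and greatest labels. If the last two numbers differ by more than $2d$, the three numbers are replaced by a failure sign. There are $O(d^3)$ profiles, and the profile of a concatenation is determined by those of its factors.

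A pair of symbols is \emph{admissible} for a prefix $\nu$ if it occurs consecutively in $W(v)$ for some $v$ in $V_\nu$. The \emph{table} $\theta(\nu)$ consists of the last symbol of $\nu$, if any, and of the profiles of the words $\Phi_\nu(bb')$ for all admissible pairs $bb'$. Put
$$R_\nu(p,q)=\{v\in V_\nu\,;\,t_\nu v\in I(p,q)\}.$$

\begin{lemm}\label{L:Table}
$(i)$ The table $\theta(\nu a)$ is determined by $\theta(\nu)$ and $a$.

$(ii)$ For $-d\le p\le0\le q\le d$, the set $R_\nu(p,q)$ is determined by $\theta(\nu)$.

$(iii)$ There are $O(d^{21n})$ tables.

$(iv)$ The code of a braid of $I(-d,d)$ has length $O(d^{21n})$.
\end{lemm}

\begin{proof}
The image of a word under $\Phi_\nu$ is obtained by gluing the images of its consecutive pairs along their end symbols. If $bb'$ is admissible for $\nu a$, the pairs in $\Phi_a(bb')$ are admissible for $\nu$, because $t_aV_{\nu a}\subseteq V_\nu$. This gives $(i)$. In the same way, $\theta(\nu)$ and $v$ determine the profile of $W(t_\nu v)$, and Lemma~\ref{L:Labels} gives $(ii)$.

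$(iii)$ Let $m$ be the level of $\nu$, and let $F$ be the free group on $1^+,\dots,n^+$. Let $\pi$ be the composite of the renumberings along $\nu$. We claim that there are $w_1,\dots,w_m$ in $F$ with the following property. If $bb'$ is admissible, with $b\ne*$ and indices $j,k$, then the word that $\Phi_\nu$ inserts between $b$ and $b'$ represents $w_j\inv w_k$.

For the empty prefix, take all $w_j=1$. To pass from $\nu$ to $\nu a$, with $a$ of index $i$, take as the new $j$th element
$$w_{\pi_a(j)}\ \text{ if $j$ is left},\qquad w_i\,\pi(i)^+\,w_i\inv\,w_{\pi_a(j)}\ \text{ if $j$ is right}.$$
The claim follows from the definition of $\Phi_a$.

The inserted words are reduced, being factors of words $W(x)$. So they are read along geodesics of the subtree spanned by $w_1,\dots,w_m$ in the Cayley tree of $F$. The $w_j$ and the branch points cut this subtree into at most $2m$ segments. The table is determined by a bounded amount of combinatorial data, by the profiles of these segments in both directions, and by the profiles for the at most $3m$ pairs beginning with $*$. This makes at most $7n$ profiles.

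$(iv)$ Along the successive prefixes $\nu$ of such a code, the sets $R_\nu(-d,d)$ are finite and nonempty, and the maximal length of the codes of their elements strictly decreases. By $(ii)$, these prefixes have distinct tables.
\end{proof}

\section{A counting result for two systems of arcs}\label{S:Arcs}

In this section $z$ belongs to $I(-d,d)$. Let $Z_j$ be the arc $z(E_j)$, with its end moved slightly along the boundary, and put the union $Z$ of these arcs in tight position with $E$. All $2n$ arcs are oriented away from their punctures. A \emph{crossing} is a point of $E\cap Z$ other than a puncture. Applying $z\inv$ exchanges the roles of the two systems. So every statement below also holds with $E$ and $Z$ exchanged.

Let $\alpha$ be a simple path from $*$ that avoids the crossings. Denote by $e_i(\alpha)$ and $\zeta_j(\alpha)$ the initial segments of $E_i$ and $Z_j$ up to their first point on $\alpha\cup\partial D_n$. Such a segment is a point if $\alpha$ passes through its puncture. Let $\Cr(\alpha)$ be the set of crossings between the $e_i(\alpha)$ and the $\zeta_j(\alpha)$. There may be exponentially many crossings, but we shall prove:

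\begin{prop}\label{P:Cross}
As $\alpha$ varies, the set $\Cr(\alpha)$ takes $O(d^{8n})$ values.
\end{prop}

\subsection{Cells}

The crossings cut $E$ and $Z$ into \emph{edges}, and $E\cup Z$ cuts the disc into \emph{cells}. A cell is \emph{regular} if it is a quadrilateral whose four vertices are crossings, and \emph{singular} otherwise. The cell containing $*$ is singular. A subarc of $Z$, followed in either direction, spells a reduced word in the letters $i^\pm$.

\begin{lemm}\label{L:Cells}
$(i)$ Suppose $Z$ spells the same word $f$ from two crossings on $E_i$. Then it spells $f$ from every crossing between them, and the two strands bound a strip of regular cells. Whenever $f$ repeats its first letter, the signed distance between the strands, counted in edges of $E_i$, is the same as at the start.

$(ii)$ The singular cells have $O(1)$ edges in all.

$(iii)$ For $L\ge1$, the subarcs of $Z$ spell $O(L)$ words of length $L$.

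$(iv)$ The word spelled by a subarc of $Z$ has length $2^{O(d)}$, and its labels are $O(d)$.
\end{lemm}

\begin{proof}
In $Q_n$, the system $Z$ is a family of disjoint chords. All but at most $2n$ of them join two distinct sides, and none joins a side to itself. So the chords joining two given sides form a parallel family, with regular cells between consecutive chords. This gives $(i)$, by induction on the length of $f$. It also shows that only $O(1)$ chords border singular cells, which gives $(ii)$.

Take two neighbouring crossings on $E_i$, and a direction. They begin the same word of length $L$, unless the row of cells starting from the edge between them reaches a singular cell within $L$ steps. Going backwards from the singular cells, we see that this happens for $O(L)$ edges. This gives $(iii)$.

For $(iv)$, put $y=\s_j\inv\cdots\s_{n-1}\inv$. The first arc of $X_y$ is homotopic to a boundary path followed by $E_j$ backwards. Hence, apart from at most $n$ letters, the word of $Z_j$ read backwards is a factor of $W(zy)$. As $zy\in I(-d-1,d)$, Lemma~\ref{L:Labels} bounds the labels. Reversing a path only changes the sign of its turning. Finally, $zy$ is a product of $O(d)$ letters $\s_i^{\pm1}$, each of which at most triples lengths in the fundamental group of the punctured disc.
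\end{proof}

\subsection{Records}

Let $\rho$ be a subarc of $Z$, followed in either direction, and let $a=i^\pm$. An \emph{$a$-record} of $\rho$ is a crossing of $\rho$ with letter $a$ that is nearer to $P_i$, along $E_i$, than all earlier crossings of $\rho$ with letter $a$.

\begin{lemm}\label{L:Records}
The number of $a$-records of $\rho$ is $O(d^2)$.
\end{lemm}

\begin{proof}
Let $y_1,y_2,\dots$ be the records. Let $f_k$ be the word spelled from $y_k$ to $y_{k+1}$, both included. Call $k$ \emph{new} if $f_k$ has no occurrence starting earlier on $\rho$.

Suppose $k$ is not new, and let $y$ be the start of an earlier occurrence. On $E_i$, the record $y_{k-1}$ equals $y$ or lies between $y$ and $y_k$. By Lemma~\ref{L:Cells}$(i)$, the arc $\rho$ spells $f_k$ from $y_{k-1}$. Moreover, the $a$-crossings of this strand are those of the strand from $y_k$, shifted by a constant distance. So the first of them that is nearer to $P_i$ than $y_{k-1}$ is the last one. Hence $f_{k-1}=f_k$.

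Still assuming that $k$ is not new, let $J$ be the segment of $E_i$ between $y_{k-1}$ and $y_k$. We claim that the part of $\rho$ between these points does not cross the interior of $J$. It does not cross it with the letter $a$, by the definition of records. Suppose it crosses it with the inverse letter, at $y'$, and let $w$ be the prefix of $f_k$ spelled from $y_{k-1}$ to $y'$. By Lemma~\ref{L:Cells}$(i)$, going backwards along $Z$ from $y'$ also spells $f_k$. So $w=w\inv$, which is impossible for a nonempty reduced word.

This part of $\rho$ and $J$ thus form a simple closed curve. Its two corners turn in opposite directions, and its tangent makes one full turn. So the final label of $f_k$ is $\pm2$. By Lemma~\ref{L:Cells}$(iv)$, a run of consecutive indices that are not new has length $O(d)$.

It remains to see that there are $O(d)$ new indices. We use a counting argument familiar in data compression, see \cite{RRRS}. Fix $L$, and consider the new $k$ such that $f_k$ has more than $L$ and at most $2L$ letters. Discard the $O(1)$ of them that lie within $3L$ letters of an end of $\rho$. Each remaining $f_k$ is contained in at least $L$ windows of $3L$ consecutive letters, and each window contains at most two of them. Such a window is the first occurrence of its word, since $k$ is new. So these windows spell distinct words, and there are $O(L)$ of them by Lemma~\ref{L:Cells}$(iii)$. We get $O(1)$ indices for each $L$. By Lemma~\ref{L:Cells}$(iv)$, it suffices to let $L$ run through $O(d)$ powers of $2$.
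\end{proof}

\subsection{Exposed crossings}

For a crossing $y$ of $E_i$ and $Z_j$, let $G_y$ be the union of the initial segments of $E_i$ and $Z_j$ that end at $y$. We call $y$ \emph{exposed} if it can be joined to $*$ by a path that meets $G_y$ only at $y$.

\begin{lemm}\label{L:Exposed}
There are $O(d^4)$ exposed crossings.
\end{lemm}

\begin{proof}
Let $y\in E_i\cap Z_j$ be exposed. A \emph{gallery} is a sequence of cells in which each step crosses an edge not contained in $G_y$. Since $y$ is exposed, some gallery leads from a cell with vertex $y$ to a singular cell. Choose a shortest one. Only its last cell is singular, and only its first cell has $y$ as a vertex.

Develop the gallery in the plane, with $E$ horizontal and $Z$ vertical. Two consecutive perpendicular steps turn around a vertex of their middle cell. This vertex is a crossing other than $y$, so it is not an end of the two segments forming $G_y$. The two edges crossed are not in $G_y$, so neither are the two opposite edges at this vertex. We may therefore exchange the two steps, and obtain another shortest gallery.

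It follows that no two steps are opposite, for exchanges would then produce two opposite consecutive steps, which cancel. After reflecting the picture if necessary, we have $p$ steps to the right and $q$ steps upwards, and they can be taken in any order. The resulting galleries fill a rectangle of $p+1$ by $q+1$ cells, possibly immersed, with three properties:
\begin{itemize}
\item its only singular cell is at the top right;
\item its only cell with vertex $y$ is at the bottom left;
\item none of its interior edges lies in $G_y$.
\end{itemize}

Assume $q\ge1$. Then $y$ is on the bottom side of the rectangle, so this side lies in $E_i$. Let $\varepsilon_0,\dots,\varepsilon_q$ be the bottom edges of the cells in the right column, from top to bottom. We claim that $\varepsilon_q$ is nearer to $P_i$ than every $\varepsilon_k$, $k<q$, that lies on $E_i$ and points in the same direction in the picture.

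Suppose this fails for $\varepsilon_k$. This edge is not in $G_y$, so it lies beyond $y$ on $E_i$, and no farther than $\varepsilon_q$. The walk along $E_i$ from $\varepsilon_q$ back to $y$ stays on the bottom side. The walk from $\varepsilon_k$ back to $y$ has the same direction and is no longer, so it stays in the rectangle too. Then $y$ is a vertex of a cell above the bottom row, a contradiction.

The left ends of $\varepsilon_0,\dots,\varepsilon_q$ are consecutive crossings on a subarc of $Z$, and the claim says that the last one is a record. By Lemma~\ref{L:Records}, once the singular cell and its edge $\varepsilon_0$ are given, there are $O(d^2)$ possible values of $q$. The same holds for $p$, by symmetry. Now $y$ is determined by $p$, $q$ and a bounded number of choices: the singular cell, the way the rectangle is attached to it, and a vertex of the first cell. These choices are bounded by Lemma~\ref{L:Cells}$(ii)$.
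\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Cross}]
On each of the $2n$ segments $e_i(\alpha)$ and $\zeta_j(\alpha)$, mark the last point of $\Cr(\alpha)$, if there is one. A crossing of $E_i$ and $Z_j$ belongs to $\Cr(\alpha)$ exactly when both arcs have a mark and it comes no later than either mark. So the marks determine $\Cr(\alpha)$.

Each mark $y$ is exposed. Indeed, follow its segment from $y$ to the end, and then follow $\alpha$ or $\partial D_n$ to $*$. This path meets $G_y$ only at $y$. By Lemma~\ref{L:Exposed}, there are $O(d^4)$ possibilities for each of the $2n$ marks.
\end{proof}

\section{A complete description of $(\Div(z),<)$}\label{S:Main}

We now fix a positive braid $z$ in $I(0,d)$. For a prefix $\nu$, let $S_\nu$ be the increasing enumeration of
$$\{v\in V_\nu\,;\,t_\nu v\in\Div(z)\}.$$
Then $S_\emptyset$ is the increasing enumeration of $\Div(z)$. If $\nu$ has level $1$, then $S_\nu$ is $(1)$ or is empty. Otherwise, Proposition~\ref{P:Code} gives
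\begin{equation}\label{E:Rec}
S_\nu=t_{a_1}S_{\nu a_1}+\dots+t_{a_s}S_{\nu a_s},
\end{equation}
where $a_1<\dots<a_s$ are the at most $3n$ symbols that can follow $\nu$. Our main result is that few distinct sequences occur in these rules.

\begin{prop}\label{P:Main}
For every positive $n$-braid $z$ of degree at most $d$, there are $O(d^{50n})$ distinct sequences $S_\nu$. The rules \eqref{E:Rec} give a recursion of size $O(d^{50n})$ that produces the increasing enumeration of $\Div(z)$.
\end{prop}

\subsection{Reading two codes at once}

In view of \eqref{E:Inter}, we must follow the codes of $x$ and $z\inv x$ together.

\begin{lemm}\label{L:Sync}
There is a set $\mathcal G$ of $O(d^{8n})$ braids such that, for every prefix $\nu$, some prefix $\mu$ satisfies
$$z\inv t_\nu V_\nu\subseteq t_\mu V_\mu\qquad\text{and}\qquad t_\nu\inv z\,t_\mu\in\mathcal G.$$
\end{lemm}

\begin{proof}
Let $\nu,\mu$ be prefixes of the same level $m$. We say that a path $\alpha$ as in Section~\ref{S:Arcs} \emph{realizes} $(\nu,\mu)$ if there are orientation-preserving homeomorphisms $\varphi,\psi$ from $D_m$ onto the disc obtained by cutting $D_n$ along $\alpha$, such that:
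\begin{itemize}
\item both send $*$ to the tip of $\alpha$;
\item $\varphi$ sends $E_1,\dots,E_m$ onto the nontrivial segments $e_i(\alpha)$, and $\psi$ sends them onto the nontrivial segments $\zeta_j(\alpha)$;
\item for $v$ in $B_m$, the path $\alpha$ followed by $\varphi(X_v)$ is a diagram of $t_\nu v$, and $\alpha$ followed by $\psi(X_v)$ is a diagram of $zt_\mu v$.
\end{itemize}
The two systems of segments are tight, as a bigon between them would be a bigon between $E$ and $Z$. The braid $g=t_\nu\inv zt_\mu$ lies in $B_m$ and is represented by $\varphi\inv\psi$.

This braid is determined by the arcs $\varphi\inv(\zeta_j(\alpha))$, hence by their ends and the words they spell. The words are read from $\Cr(\alpha)$, up to renumbering. The renumbering and the ends are known once we know which punctures remain, and the order of the $2m$ ends and the tip on the boundary. By Proposition~\ref{P:Cross}, the braids $g$ of all realized pairs form a set $\mathcal G$ of size $O(d^{8n})$.

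We show by induction on $\nu$ that some realized pair $(\nu,\mu)$ satisfies the required inclusion. The trivial path realizes $(\emptyset,\emptyset)$. Suppose the statement holds for $\nu$, and let $\nu a$ be a prefix. Then
\begin{equation}\label{E:Incl}
z\inv t_{\nu a}V_{\nu a}\subseteq t_\mu V_\mu.
\end{equation}
The left-hand side is nonempty. It consists of the braids $t_\mu g\inv v$, where $v\in B_m$ has head $a$. In the polygon $\varphi(Q_m)$, the segments $\zeta_j(\alpha)$ form disjoint chords. There are two cases.

\emph{Case 1: some chord separates the tip from the whole side or corner $a$.} Take the one nearest to the tip. Let $\beta$ be an arc in the polygon that starts at the tip, crosses this chord and no other, and stops just after it. Then $\psi\inv(\beta)$ is an arc $\beta_b$ as in Lemma~\ref{L:Step}, for some side $b$.

Let $v$ have head $a$, and make $\varphi(X_v)$ tight with both systems. Its first arc in $\varphi(Q_m)$ goes to $a$ and crosses no chord twice. So the first chord it crosses is the chosen one, and $g\inv v$ has head $b$. Hence $\mu b$ is a prefix, and \eqref{E:Incl} holds with $\mu b$ in place of $\mu$.

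The path $\alpha\beta$ realizes $(\nu,\mu b)$. Indeed, replace $\psi$ by $\psi\varphi_b$ and use \eqref{E:Cut}. Modify $\varphi$ by pushing the base point along $\beta$; this does not affect the $e_i(\alpha)$, which $\beta$ misses. We now start again with $\alpha\beta$ and $\mu b$. Case~1 occurs finitely many times, because $\mu$ remains a prefix of the code of a fixed braid.

\emph{Case 2: no chord separates the tip from $a$.} Then an arc $\beta$ in the polygon reaches $a$ without crossing a chord. If $a$ is a side, prolong $\beta$ slightly. As in Case~1, with the two systems exchanged, $\alpha\beta$ realizes $(\nu a,\mu)$.

If $a$ is a corner, then $\psi\inv(\beta)$ is an arc $\beta_b$ for a corner $b$. For $v$ with head $a$, the path $\varphi(X_v)$ can be drawn beginning with $\beta$, so $g\inv v$ has head $b$. Thus \eqref{E:Incl} holds for $\mu b$, and $\alpha\beta$ realizes $(\nu a,\mu b)$, by means of $\varphi\varphi_a$ and $\psi\varphi_b$.
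\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:Main}]
Given $\nu$, take $\mu$ as in Lemma~\ref{L:Sync}, and put $g=t_\nu\inv zt_\mu$. For $v$ in $V_\nu$, we have $z\inv t_\nu v=t_\mu g\inv v$, with $g\inv v$ in $V_\mu$. By \eqref{E:Inter}, the set of entries of $S_\nu$ is
\begin{equation}\label{E:State}
R_\nu(0,d)\cap g\,R_\mu(-d,0).
\end{equation}
By Lemma~\ref{L:Table}$(ii)$, it depends only on the triple $(\theta(\nu),\theta(\mu),g)$. The number of these triples is $O(d^{21n}\cdot d^{21n}\cdot d^{8n})$.

At each level, choose one prefix for each nonempty sequence $S_\nu$ that occurs. Level $1$ gives $S_0=(1)$. For the other chosen prefixes, write the rule \eqref{E:Rec}, omitting empty terms. The maximal length of the codes of the entries is smaller for $S_{\nu a}$ than for $S_\nu$. Listing the rules according to this length gives a recursion that ends with $S_\emptyset$.
\end{proof}

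\subsection{Computing the recursion}

The recursion can be found without drawing any curve.

\begin{prop}\label{P:Algo}
There is an absolute constant $K$ such that, for each $n$, a recursion as in Proposition~\ref{P:Main} can be computed from a positive word for $z$ in time $O(d^{Kn})$.
\end{prop}

\begin{proof}
The symbols that can follow a given symbol, and the admissible pairs, form finite lists that depend only on $n$. Using Lemma~\ref{L:Table}$(i)$, construct the graph of all tables. At level $1$, the profile of $\Phi_\nu(*P_1)$ tells whether $R_\nu(p,q)$ is empty. By a search in the graph, we then know this for every table, for $(p,q)=(0,d)$ and $(-d,d)$.

The least or greatest element of a nonempty $R_\nu(p,q)$ is found by always choosing the least or greatest symbol that leads to a nonempty set. We can also compute the code of any braid $y$ in $I(-d,d)$. After a prefix $\mu$, its next symbol is the greatest $b$ such that $R_{\mu b}(-d,d)$ is nonempty and $t_{\mu b}\min R_{\mu b}(-d,d)\le y$. By Lemma~\ref{L:Table}$(iv)$, all braid words involved have length $O(d^{21n})$.

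Call $\nu$ \emph{useful} if $R_\nu(0,d)$ is nonempty. In that case, let $\hat\nu$ be the longest common prefix of the codes of the braids in $z\inv t_\nu R_\nu(0,d)$. These braids lie in $I(-d,d)$. Since codes are ordered lexicographically, $\hat\nu$ can be computed from the least and the greatest of them. The \emph{signature} of $\nu$ is
$$(\theta(\nu),\ \theta(\hat\nu),\ t_\nu\inv z\,t_{\hat\nu}).$$
It determines $S_\nu$, because \eqref{E:State} also holds with $\hat\nu$ in place of $\mu$.

There are $O(d^{50n})$ signatures. Indeed, let $\mu$ and $g$ be as in the proof of Proposition~\ref{P:Main}. Then $\hat\nu$ is $\mu$ followed by the longest common prefix of the codes in $g\inv R_\nu(0,d)$. So, by Lemma~\ref{L:Table}, the signature is determined by $(\theta(\nu),\theta(\mu),g)$.

Start with the empty prefix. For each retained prefix $\nu$, compute the signatures of its useful extensions $\nu a$, and retain those whose signature has not been met. In \eqref{E:Rec}, omit the other extensions when they are not useful, and replace them by the retained prefix with the same signature when they are. The rules contain no cycle, since the maximal code length in $R_\nu(0,d)$ depends only on the signature and decreases at each step. At level $1$, test whether $t_\nu$ divides $z$. Finally, delete the empty sequences. The total time is bounded by a fixed power of $d^{50n}$, times a constant depending on $n$.
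\end{proof}

\begin{coro}\label{C:Algo}
For fixed $n$, the following can be computed in time polynomial in the length of a positive $n$-braid $z$: the cardinality of $\Div(z)$, the heights $h_r(z)$, the complexity $c(z)$, the position of a given divisor in $(\Div(z),<)$, and the divisor in a given position.
\end{coro}

\begin{proof}
The degree of $z$ is at most its length. The rules give the lengths of all sequences by addition, and these lengths are at most $(n!)^d$. To find the divisor in a given position, descend through the rules, subtracting the lengths of the terms skipped. To find the position of a divisor, descend along its code and add these lengths.

If $\nu$ is the shortest prefix of level $r$ of the code of $x$, then $t_\nu V_\nu=xB_r$. So $h_r(z)$ is the number of descents from $S_\emptyset$ that stop on first reaching level $r$. This is again computed by addition, and the heights give $c(z)$.
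\end{proof}

\subsection{The exponent must be linear in $n$}

One could hope for a bound polynomial in $n$ and $d$ together. There is none, whatever translations the recursion uses.

\begin{prop}\label{P:Lower}
Let $n\ge3$, $d\ge2$ and $s=\lfloor n/3\rfloor$. Every recursion producing the increasing enumeration of $\Div(\D_n^d)$ has size at least
$$\frac12\Big(\frac{d-1}{6s^2}\Big)^{s}-1.$$
\end{prop}

\begin{proof}
The \emph{shape} of a $B_{2s}$-class with least element $u$ and greatest element $u'$ is the braid $u\inv u'$ of $B_{2s}^+$. It is invariant under left translation.

Take a class that is neither the first nor the last, together with the entries just before and after it. Descend through the recursion as long as this block lies in a single term. We reach a rule in which a translate of the block straddles a sign $+$. The translated class is then the maximal run of consecutive entries, in one coset of $B_{2s}$, around one of the two entries adjacent to that sign. So a recursion of size $N$ allows at most $2N+2$ shapes.

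Let $h$ be the simple braid of $B_{3s}$ that takes the strands starting at $3j-2$, $3j-1$, $3j$ to the positions $2j-1$, $2j$, $2s+j$, for $1\le j\le s$. Then $h\s_{2j-1}=\s_{3j-2}h$. For $k=(k_1,\dots,k_s)$ with $1\le k_j\le d-1$, put
$$x_k=\s_2^{k_1}\s_5^{k_2}\cdots\s_{3s-1}^{k_s}\,h.$$
This braid has degree at most $d$. For $x$ in its class, let $l_j(x)$ be the number of crossings between the strands starting at $3j-2$ and $3j-1$.

Deleting all strands of $x$ except the $j$th triple gives $\s_2^{k_j}\s_1^{l_j(x)}$. Deleting strands does not increase the degree, so $l_j(x)\le d-k_j+1$. On the other hand, $l_j(x_k)=0$, and $x_k\s_{2j-1}^{d-1-k_j}$ has degree at most $d$, so it lies in the class. Since $u\dive x\dive u'$ for every $x$ in the class, we get $l_j(u)=0$ and $|l_j(u')-(d-k_j)|\le1$.

Thus, for each $j$, the number $d-k_j$ is within $1$ of the crossing number of two of the $2s$ strands of the shape. There are fewer than $2s^2$ pairs of strands, so a given shape arises from at most $(6s^2)^s$ tuples $k$. Hence $2N+2\ge(d-1)^s/(6s^2)^s$.
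\end{proof}

\begin{rema}
Corollary~\ref{C:Algo} also needs $n$ to be fixed. For $d=1$, the sets $\Div(z)$ are the lower intervals of the weak order on permutations, and computing their cardinality is $\#\mathrm{P}$-complete when $n$ varies \cite{DiP}. We have not tried to optimize the constants $1/3$ and $50$ in the exponents, and we do not know the best one.
\end{rema}

\begin{thebibliography}{99}

\bibitem{BeM} J.~Behrstock and Y.~Minsky, {\it Centroids and the rapid decay property in mapping class groups}, J. London Math. Soc. {\bf 84} (2011) 765--784.

\bibitem{Bre} X.~Bressaud, {\it A normal form for braids}, J. Knot Theory Ramifications {\bf 17} (2008) 697--732.

\bibitem{Bur} S.~Burckel, {\it The wellordering on positive braids}, J. Pure Appl. Algebra {\bf 120} (1997) 1--17.

\bibitem{De1} P.~Dehornoy, {\it Braid groups and left distributive operations}, Trans. Amer. Math. Soc. {\bf 345} (1994) 115--150.

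\bibitem{De2} P.~Dehornoy, {\it Still another approach to the braid ordering}, Pacific J. Math. {\bf 232} (2007) 139--175; arXiv:math/0506495.

\bibitem{De3} P.~Dehornoy, {\it Combinatorics of normal sequences of braids}, J. Combin. Theory Ser. A {\bf 114} (2007) 389--409.

\bibitem{De4} P.~Dehornoy, {\it Alternating normal forms for braids and locally Garside monoids}, J. Pure Appl. Algebra {\bf 212} (2008) 2413--2439.

\bibitem{DiP} S.~Dittmer and I.~Pak, {\it Counting linear extensions of restricted posets}, Electron. J. Combin. {\bf 27} (2020) P4.48.

\bibitem{FGRRW} R.~Fenn, M.\,T.~Greene, D.~Rolfsen, C.~Rourke and B.~Wiest, {\it Ordering the braid groups}, Pacific J. Math. {\bf 191} (1999) 49--74.

\bibitem{Fro} J.~Fromentin, {\it The well-ordering of dual braid monoids}, J. Knot Theory Ramifications {\bf 19} (2010) 631--654.

\bibitem{GeG} V.~Gebhardt and J.~Gonz\'alez-Meneses, {\it Generating random braids}, J. Combin. Theory Ser. A {\bf 120} (2013) 111--128.

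\bibitem{Hat} A.~Hatcher, {\it On triangulations of surfaces}, Topology Appl. {\bf 40} (1991) 189--194.

\bibitem{Ito} T.~Ito, {\it On finite Thurston type orderings of braid groups}, arXiv:0810.4074.

\bibitem{ItW} T.~Ito and B.~Wiest, {\it Lawrence--Krammer--Bigelow representations and dual Garside length of braids}, Geom. Topol. {\bf 19} (2015) 1361--1381.

\bibitem{Jug} V.~Jug\'e, {\it The relaxation normal form of braids is regular}, arXiv:1507.03248.

\bibitem{Mos} L.~Mosher, {\it Mapping class groups are automatic}, Ann. of Math. {\bf 142} (1995) 303--384.

\bibitem{RRRS} S.~Raskhodnikova, D.~Ron, R.~Rubinfeld and A.~Smith, {\it Sublinear algorithms for approximating string compressibility}, Algorithmica {\bf 65} (2013) 685--709.

\bibitem{Wie} B.~Wiest, {\it How to read the length of a braid from its curve diagram}, Groups Geom. Dyn. {\bf 5} (2011) 673--681; erratum, with T.~Ito, ibid. {\bf 7} (2013) 495--496.

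\end{thebibliography}

\end{document}
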